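\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\A{\mathbb A}
\def\F{\mathbb F}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
\def\cY{\mathcal Y}
\def\cM{\mathcal M}
\def\cL{\mathcal L}
\def\cG{\mathcal G}
\def\p{\mathfrak p}
\def\wt{\widetilde}
\def\ol{\overline}
\DeclareMathOperator{\Lie}{Lie}

\title[Non-congruence coverings of ball quotients]{Non-congruence Coverings, Betti Numbers and Roots of the Canonical Bundle. The Case of a Cubic Division Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact quotient of the complex $2$-ball defined by a cubic division algebra over an imaginary quadratic field. Suppose that the algebra ramifies above $p$ and that the level of $X$ is prime to $p$. We prove that an \'etale Galois covering of $X$ has first Betti number zero if its group is nilpotent, or of order prime to $p$, or solvable of order prime to $p^2+p+1$. The covering need not be a congruence covering. Its canonical bundle has an $N$-th root only if $N$ divides $3(p^3-1)$. For these lattices and every prime $\ell$, this answers in the negative the pro-$\ell$ forms of the virtual Betti number problem and of a question of Stover and Toledo.
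\end{abstract}
\maketitle

\section*{Introduction}

This article extends a vanishing theorem of J. Rogawski, \cite{Rog}, Thm. 15.3.1, to a class of non-congruence subgroups. Arithmetic lattices in $PU(2,1)$ are of two types. Those of the first type come from hermitian forms, and they have congruence subgroups with $b_1>0$, as D. Kazhdan \cite{Kaz} discovered. Those of the second type come from cubic division algebras and include the fundamental groups of all fake projective planes. Rogawski proved that all their congruence subgroups have $b_1=0$. A special case goes back to M. Rapoport and Th. Zink \cite{RZ82}, and L. Clozel \cite{Clo} treated higher dimensions.

Two well-known problems remain open for the second type. The first asks whether some subgroup of finite index has $b_1>0$. The second, raised by M. Stover and D. Toledo in \cite{ST1}, Qu. 1, asks whether the preimage $\wt\Gamma$ of the lattice in the universal covering of $PU(2,1)$ is residually finite. Equivalently, does the canonical bundle acquire roots of arbitrarily high order on finite \'etale coverings? For cocompact lattices of the first type it does, see \cite{ST2}, and see R. Hill \cite{Hill} for the non-compact case. The proof in \cite{ST2} finds these roots on nilpotent coverings of congruence quotients.

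Rogawski's vanishing comes from an obstruction at a prime $p$ where the division algebra ramifies: the non-tempered automorphic representations which carry $H^1$ do not transfer to the inner form at $p$. This says nothing about other subgroups of finite index, since the congruence subgroup problem is open for these lattices, cf. \cite{DMPV}. The rigidity theorems of A. Reznikov \cite{Rez} and B. Klingler \cite{Kli} do apply to arbitrary representations, but only in small dimension. We know of no earlier vanishing theorem for these surfaces which covers non-congruence coverings of unbounded degree.

We replace the obstruction at $p$ by a geometric one. There are two places above $p$, and at one of them the surface has Drinfeld's uniformization. We use the other. There the special fibre consists of three ruled surfaces, a section of each being glued to an inseparable multisection of the next, see Proposition \ref{prop:model}. The rulings are pencils of isogenies of the kind introduced by L. Moret-Bailly \cite{MB}. Related degenerations of quaternionic Shimura surfaces were studied by Zink \cite{Zink1}, \cite{Zink2}, and similar $\PP^1$-bundles occur in \cite{Helm} and \cite{TX}. The point is that this shape of the special fibre is inherited by every \'etale covering of the integral model, whether it is a congruence covering or not.

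We then show that a covering of degree $p$ of the generic fibre, if Galois, always extends to an \'etale covering of the model. A Galois covering of degree prime to $p$ extends up to a central cyclic group of order dividing $p^2+p+1$. This leads to our first main result, Theorem \ref{thm:betti}. It states that $b_1=0$ for every Galois covering of a surface of level prime to $p$ whose group is \emph{admissible} in the sense of section \ref{sec:adm}. Nilpotent groups, groups of order prime to $p$, and solvable groups of order prime to $p^2+p+1$ are admissible.

Our second main result, Theorem \ref{thm:roots}, says that on such a covering the order of any root of the canonical bundle divides $3(p^3-1)$. In particular the centre of $\wt\Gamma$ has finite image in every pro-$\ell$ completion.

We do not settle the two problems for arbitrary finite coverings, and we only treat algebras over imaginary quadratic fields. Remark \ref{rem:limit} says which coverings escape the method.

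\section{Basic data}

\subsection{The group}
Let $E$ be an imaginary quadratic field and $D$ a central division algebra of degree $3$ over $E$ with an involution $\iota$ of the second kind. Let $G=SU(D,\iota)$, an algebraic group over $\Q$. We assume $G(\R)\cong SU(2,1)$.

Fix a prime $p$ below a place at which $D$ ramifies. The existence of $\iota$ forces $p$ to split in $E$, and the invariants of $D$ at the two places above $p$ are $\frac13$ and $-\frac13$. The group $G(\Q_p)$ is compact.

\subsection{Lattices and ball quotients}
For a compact open subgroup $U\subset G(\A_f^p)$, the image of $G(\Q)\cap U$ in $PU(2,1)$ is a cocompact lattice. We say that a lattice has \emph{level prime to $p$} if it contains such an image. Throughout, $\Gamma$ is a torsion-free lattice of level prime to $p$.

For $\Gamma'\subseteq\Gamma$ of finite index, $X(\Gamma')$ denotes the quotient of the ball by $\Gamma'$. It is a smooth projective surface. The preimage $\wt\Gamma$ of $\Gamma$ in the universal covering of $PU(2,1)$ is a central extension of $\Gamma$ by an infinite cyclic group $\langle z\rangle$. Up to sign, its class in $H^2(\Gamma,\Z)$ is the Chern class of the canonical bundle of $X(\Gamma)$, cf. \cite{ST2}, \S 1.

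\subsection{Admissible groups}\label{sec:adm}
A finite group is $p$-solvable if each of its composition factors has order $p$ or order prime to $p$. We call a finite group $\Delta$ \emph{admissible} if it has a normal subgroup $\Delta_0$ of order prime to $p$ such that $\Delta/\Delta_0$ is $p$-solvable of order prime to $p^2+p+1$.

Subgroups and quotients of admissible groups are admissible. A nilpotent group is admissible, being the product of a $p$-group and a group of order prime to $p$.

\section{Generalities on ruled models}

\subsection{Definition}
Let $k=\ol\F_p$, $W=W(k)$ and $K=W[1/p]$. Indices $i$ run through $\Z/3$. A \emph{ruled model} is a regular, flat, projective $W$-scheme $\cY$ of relative dimension $2$ with the following properties.
\begin{enumerate}
\item The special fibre $S$ is connected and is a reduced divisor with normal crossings $Z_0+Z_1+Z_2$. Each $Z_i$ is smooth, but is not assumed connected. We put $C_i=Z_i\cap Z_{i+1}$.
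\item Each $Z_i$ is a $\PP^1$-bundle $f_i:Z_i\to B_i$ over a smooth projective curve. The curve $C_i$ is a section of $f_i$, and $C_{i-1}\to B_i$ is finite and purely inseparable of degree $p$.
\end{enumerate}
We write $Y=\cY_{\ol K}$. This is a smooth surface, and it is connected because $H^0(S,\cO_S)=k$. A fibre $F_i$ of $f_i$ meets each of $C_i$ and $C_{i-1}$ in a single point, and on $Z_i$ we have
\begin{equation}\label{eq:int}
F_i\cdot C_i=1,\qquad F_i\cdot C_{i-1}=p.
\end{equation}

\begin{lem}\label{lem:etale}
A connected finite \'etale covering of a ruled model is a ruled model.
\end{lem}
\begin{proof}
Its special fibre is connected, since $\pi_1(S)=\pi_1(\cY)$ by \cite{SGA1}, X 2.1. As $\PP^1$ is simply connected, the induced covering of $Z_i$ is pulled back from an \'etale covering of $B_i$. Property (2) is stable under this base change.
\end{proof}

In particular $\pi_1(Y)\to\pi_1(\cY)$ is surjective. We say that a finite \'etale covering of $Y$ \emph{extends} if it comes from a finite \'etale covering of $\cY$.

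\subsection{Logarithmic one-forms}
Let $\omega^1$ be the sheaf of relative logarithmic $1$-forms of $\cY/W$. It is locally free of rank $2$, and its restriction to $Z_i$ is $\Omega^1_{Z_i}(\log(C_{i-1}+C_i))$.

Near a general point of $C_i$ there are coordinates $x,x',y$ with $xx'=p$, and $\omega^1$ has the basis $dx/x=-dx'/x'$, $dy$. So the restrictions of a section of $\omega^1|_S$ to $Z_i$ and $Z_{i+1}$ have opposite residues along $C_i$. If these residues vanish, the two restrictions induce the same form on $C_i$.

\begin{prop}\label{prop:forms}
For every ruled model, $H^0(S,\omega^1|_S)=0$. Consequently $b_1(Y)=0$.
\end{prop}
\begin{proof}
Let $\eta$ be a section and $\eta_i$ its restriction to $Z_i$. Pull $\eta_i$ back to a general fibre $F_i$. A local equation of $C_{i-1}$ restricts on $F_i$ to a unit times a $p$-th power, so its logarithmic differential is regular. Hence the pull-back has at most one pole, a simple one at $F_i\cap C_i$. By the residue theorem the residue there is zero.

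So $\eta_i$ has residue zero along $C_i$. This holds for all $i$, so $\eta_i$ also has residue zero along $C_{i-1}$. It is therefore a regular form, and $\eta_i=f_i^*\beta_i$ for a form $\beta_i$ on $B_i$.

Since $C_i\to B_{i+1}$ is inseparable, $\eta_{i+1}$ induces the zero form on $C_i$. Then so does $\eta_i$. But $C_i\to B_i$ is an isomorphism, whence $\beta_i=0$. As $S$ is reduced, $\eta=0$.

By semicontinuity $H^0(Y,\Omega^1_Y)=0$, and Hodge theory gives $b_1(Y)=0$.
\end{proof}

\begin{cor}\label{cor:triple}
The $Z_i$ and the $C_i$ are irreducible, and $Z_0\cap Z_1\cap Z_2\neq\emptyset$.
\end{cor}
\begin{proof}
Each component of $Z_i$ contains exactly one component of $C_i$ and one of $C_{i-1}$. So the components of $S$ and its double curves form a cycle. If there were no triple point, $S$ would have connected cyclic \'etale coverings of every degree. So would $Y$, contradicting $b_1(Y)=0$. The three components through a triple point already close up the cycle.
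\end{proof}

\section{The reduction at the prime $p$}

\subsection{The moduli problem}
The group $GU$ of unitary similitudes of $(D,\iota)$ belongs to a PEL datum for the algebra $B=D^{op}$. The corresponding complex abelian varieties $A$ have dimension $9$, and $E$ acts on $\Lie A$ through its two embeddings with multiplicities $3$ and $6$.

The completions of $B$ above $p$ are the two central division algebras of degree $3$ over $\Q_p$. Let $\sigma$ denote Frobenius. Exactly one place $\p$ above $p$ has the maximal order
\begin{equation}\label{eq:order}
\cO_{B_\p}=\Z_{p^3}[\Pi],\qquad \Pi^3=p,\qquad \Pi a=\sigma^{-1}(a)\Pi .
\end{equation}
We identify $\C$ with $\ol K$ in such a way that the embedding of multiplicity $3$ induces $\p$. The other place, with $\sigma$ instead of $\sigma^{-1}$, would give Drinfeld's case.

Let $U\subset GU(\A_f^p)$ be a small compact open subgroup and $\cM/W$ the moduli scheme of \cite{RZ}, Ch. 6, with maximal level at $p$. It classifies abelian schemes $A$ up to isogeny prime to $p$, together with three pieces of data: an action of an order of $B$ maximal at $p$ which satisfies the determinant condition, a compatible polarization of degree prime to $p$, and a structure of level $U$. The scheme $\cM$ is projective, because $B$ cannot act on the rational character group of a non-trivial torus of dimension at most $9$.

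We have $A[p^\infty]=H\times H^\vee$, where $H=A[\p^\infty]$ has height $9$ and dimension $3$. Let $\Lie_i$ be the summand of $\Lie H$ on which $a\in\Z_{p^3}$ acts as $\sigma^{-i}(a)$. The determinant condition says that each $\Lie_i$ is a line bundle. By \eqref{eq:order}, $\Pi$ maps $\Lie_{i+1}$ to $\Lie_i$. Let $Z_i\subset\cM$ be the zero scheme of this map.

\'Etale locally, $\cM$ is the scheme of compatible line quotients of a complete periodic lattice chain in $K^3$. This local model does not depend on the invariant of $B_\p$, see \cite{Rap} and \cite{RZ}, 3.33 and 3.69. It shows that $\cM$ is regular and flat over $W$, that the $Z_i$ are smooth divisors crossing normally, and that their sum is the special fibre. By definition
\begin{equation}\label{eq:OZ}
\cO(Z_i)=\Lie_i\otimes\Lie_{i+1}^{-1}.
\end{equation}

\subsection{Lines in the special fibre}

\begin{lem}\label{lem:lines}
The set $Z_i(k)$ is a disjoint union of smooth rational curves $F$. Each of them meets $Z_{i+1}$ and $Z_{i-1}$ in one point each, with $F\cdot Z_{i+1}=1$ and $F\cdot Z_{i-1}=p$.
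\end{lem}
\begin{proof}
The argument is symmetric in $i$, so let $i=0$. Take a point of $Z_0(k)$ and let $M=M_0\oplus M_1\oplus M_2$ be the covariant Dieudonn\'e module of $H$. The operator $V$ has degree $+1$, $\Pi$ has degree $-1$, and $\Lie_j=M_j/VM_{j-1}$. The length of $M_j/\Pi M_{j+1}$ is independent of $j$, since $\Pi$ commutes with $V$. It equals one, since $\Pi^3=p$. Thus $Z_j$ is given by the condition
\begin{equation}\label{eq:crit}
\Pi M_{j+1}=VM_{j-1}.
\end{equation}

\emph{The pencil.} Using \eqref{eq:crit} for $j=0$, put
$$L^-=\Pi M_1=VM_2,\qquad L^+=V^{-1}M_1=\Pi^{-1}M_2 .$$
Then $L^-\subset M_0\subset L^+$, and $L^+/L^-$ has length $2$. Moreover $pL^+=\Pi^2M_2\subset L^-$.

Let $L$ be any lattice with $L^-\subseteq L\subseteq L^+$. The module $L\oplus M_1\oplus M_2$ is clearly stable under $V$ and $\Pi$. It is stable under $pV^{-1}$, because $pV^{-1}M_1=pL^+\subset L$ and $pV^{-1}L\subset V^{-1}L^-=M_2$. So it defines a $p$-divisible $\cO_{B_\p}$-module $H_L$. Write $H^\pm=H_{L^\pm}$.

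The kernel of $H^-\to H^+$ is $\alpha_p^2$, since its Dieudonn\'e module $L^+/L^-$ lies in a single degree. Its Lie algebra is $\Lie_1H^-=M_1/VL^-$. Let $T\cong\PP^1$ be the variety of lines in this plane, and $\cG\subset\alpha_p^2\times T$ the subgroup whose Lie algebra is the tautological line. It is stable under $\cO_{B_\p}$, since $\Z_{p^3}$ acts on $\alpha_p^2$ by scalars and $\Pi$ acts by zero.

Put $H_T=(H^-\times T)/\cG$. The fibres of $H_T$ are the $H_L$ with $L$ strictly between $L^-$ and $L^+$, the lattice $L$ belonging to the line $VL/VL^-$. Each $\Lie_jH_T$ is a line bundle. Replacing $A[p^\infty]$ by the quasi-isogenous group $H_T\times H_T^\vee$ gives an abelian scheme over $T$ with all the required structures. We obtain a morphism $g:T\to\cM$.

Since $M_1$ and $M_2$ do not vary, $g(T)$ lies in $Z_0$, and every point of $g(T)$ gives rise to the same curve $g(T)$. Hence these curves partition $Z_0(k)$.

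\emph{The intersection numbers.} The isogeny $H^-\times T\to H_T$ shows that $\Lie_2H_T$ is trivial and that $\Lie_1H_T$ is the tautological quotient of $\Lie_1H^-$, of degree $1$. The isogeny $H_T\to H^+\times T$ identifies $\Lie_0H_T$ with the subbundle of $(L^+/L^-)\otimes\cO_T$ whose fibres are the $L/L^-$. The map $VL/VL^-\mapsto L/L^-$ is induced by the $\sigma$-linear bijection $V^{-1}$. So $\Lie_0H_T$ has degree $-p$.

By \eqref{eq:OZ}, $g^*\cO(Z_1)$ has degree $1$ and $g^*\cO(Z_2)$ has degree $p$. By \eqref{eq:crit}, only $L=V^{-1}\Pi M_2$ maps to $Z_1$, and only $L=\Pi^{-1}VM_1$ maps to $Z_2$.

\emph{The map $g$ is a closed immersion.} The isogeny $H^-\times T\to H_T$ is an isomorphism on the degree one parts of the Dieudonn\'e crystals. On this constant crystal the Hodge filtration of $H_T$ is the kernel of the projection to the tautological quotient. It moves to first order along every non-zero tangent vector of $T$. Hence $g$ is unramified.

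Suppose that $L$ and $L'$ give the same point of $\cM$. Then there is a self-quasi-isogeny of $A$, compatible with all structures, which preserves $M_1$ and $M_2$ and maps $L$ to $L'$. It preserves $L^-=\Pi M_1$. So it is an automorphism of the polarized abelian variety with $p$-divisible group $H^-\times(H^-)^\vee$ and level $U$. As $U$ is small, it is trivial, and $L=L'$.
\end{proof}

\subsection{The ruled model}

\begin{prop}\label{prop:model}
Every connected component of $\cM$ is a ruled model. In particular, $\Gamma$ has a subgroup $\Gamma_1$ of finite index such that $X(\Gamma_1)$ is the geometric generic fibre of a ruled model.
\end{prop}
\begin{proof}
Only property (2) remains to be checked. Let $Z$ be a component of $Z_i$. It contains infinitely many of the disjoint curves of Lemma \ref{lem:lines}. Those with non-zero self-intersection on $Z$ are linearly independent in the N\'eron--Severi group. So one of them, $F$, has $F^2=0$ and hence $K_Z\cdot F=-2$.

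By Riemann--Roch, $|nF|$ has a non-zero moving part for large $n$. This part has intersection number zero with $F$, so it has square zero by the Hodge index theorem. It therefore defines a fibration $f$ of $Z$ over a smooth curve, with $f_*\cO_Z=\cO$, whose fibres are numerically proportional to $F$.

All curves of the lemma which lie on $Z$ are contained in fibres. The fibres are connected, so each is a multiple of a single such curve. Intersecting with $Z_{i+1}$ shows that the multiplicity $m$ is the same for all fibres. The Euler characteristic of the structure sheaf of a fibre is then $m$. For the generic fibre it is at most $1$, so $m=1$. Thus $f$ is a $\PP^1$-bundle, and the remaining assertions of (2) follow from the lemma.

The unit group of $E$ is finite. So for small $U$ the congruence subgroup of $GU(\Q)$ of level $U$ lies in $G(\Q)$, and its image $\Gamma_1$ in $PU(2,1)$ lies in $\Gamma$. The surface $X(\Gamma_1)$ is a component of $\cM_{\ol K}$.
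\end{proof}

\section{Coverings and their first Betti number}

In sections \ref{sec:wild} and \ref{sec:tame}, $\cY$ is an arbitrary ruled model.

\subsection{Degree $p$}\label{sec:wild}
We use a theorem of K. \v Cesnavi\v cius and T. Koshikawa, \cite{CK}, \S 1.2. For a proper semistable $W$-scheme there is a perfect complex over $A_{\inf}$ which specializes both to the $p$-adic \'etale cohomology of the geometric generic fibre and to logarithmic de Rham cohomology. By semicontinuity,
\begin{equation}\label{eq:CK}
\dim_{\F_p}H^1(Y,\F_p)\leq\dim_kH^1_{\log dR}(S/k).
\end{equation}

\begin{prop}\label{prop:wild}
Every \'etale Galois covering of $Y$ of degree $p$ extends.
\end{prop}
\begin{proof}
Put $h=\dim H^1(S,\cO_S)$. By Proposition \ref{prop:forms} and the Hodge spectral sequence, the right hand side of \eqref{eq:CK} is at most $h$.

The kernel of $d:\cO_S\to\omega^1|_S$ consists of the $p$-th powers, by the logarithmic Cartier isomorphism (\cite{KKato}, Thm. 4.12). So there is an exact sequence of abelian sheaves
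$$0\longrightarrow\cO_S\xrightarrow{\ x\mapsto x^p\ }\cO_S\longrightarrow d\cO_S\longrightarrow 0 .$$
We have $H^0(S,d\cO_S)=0$ by Proposition \ref{prop:forms}. Hence Frobenius is injective, and so bijective, on $H^1(S,\cO_S)$. The Artin--Schreier sequence now gives $\dim H^1(S,\F_p)=h$. By \eqref{eq:CK}, the injection
$$H^1(S,\F_p)=H^1(\cY,\F_p)\longrightarrow H^1(Y,\F_p)$$
is a bijection.
\end{proof}

\subsection{Degree prime to $p$}\label{sec:tame}
Let $Y'\to Y$ be a connected \'etale Galois covering whose group $\Delta$ has order $m$ prime to $p$. Let $K'/K$ be a finite extension over which it is defined, with ring of integers $W'$, uniformizer $\pi$ and degree $e$. Let $\cY'$ be the normalization of $\cY_{W'}$ in the covering and $S'$ its special fibre.

We first describe $\cY'$ locally. Let $s\in S(k)$ lie on the $Z_j$ with $j\in J$. Let $R$ be the strict henselization of $\cY_{W'}$ at $s$, and let $x_j\in R$ be the pull-backs of local equations of the $Z_j$, scaled so that $\prod x_j=\pi^e$. Adjoining elements $u_j$ with $u_j^e=x_j$ and $\prod u_j=\pi$ gives a regular local ring, in which $\pi=0$ is a divisor with normal crossings. By Abhyankar's lemma (\cite{SGA1}, XIII 5.3), the covering of $R[1/p]$ splits once we also adjoin the $u_j^{1/m}$.

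Over $\ol K$ the covering is therefore split by the $em$-th roots of the $x_j$. This is an abelian extension and $\Delta$ has order $m$, so the $m$-th roots suffice. This remains true on an \'etale neighbourhood of $s$ over a finite extension of $K'$. Finitely many such neighbourhoods cover $S$, so after enlarging $K'$ it holds at all points, and $p^{1/m}\in K'$. The stabilizer in $\Delta$ of a point above $s$ is then canonically a quotient of
$$\Big\{(\zeta_j)\in\mu_m^J:\ \prod\zeta_j=1\Big\},$$
where $(\zeta_j)$ multiplies $x_j^{1/m}$ by $\zeta_j$. Fix a generator $\zeta$ of $\mu_m$. We can read off the following facts.
\begin{enumerate}
\item[(a)] $\cY'$ is \'etale over the smooth locus of $S$.
\item[(b)] An irreducible curve $C'$ above $C_i$ lies on exactly two components of $S'$, one above $Z_i$ and one above $Z_{i+1}$. Two components which meet have such a curve in common.
\item[(c)] The stabilizer of a general point of $C'$ is generated by the image $t(C')$ of $(\zeta_i,\zeta_{i+1})=(\zeta^{-1},\zeta)$. The local monodromy along $C'$ is $t(C')$ on the component above $Z_i$, and $t(C')^{-1}$ on the component above $Z_{i+1}$.
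\item[(d)] Through a point above a triple point there pass three such curves $C'_0,C'_1,C'_2$. The $t(C'_i)$ generate its stabilizer, and their product is $1$.
\end{enumerate}

\begin{prop}\label{prop:tame}
Let $I\subseteq\Delta$ be the subgroup generated by the stabilizers of all points of $S'(k)$. Then $I$ is central and cyclic, its order divides $p^2+p+1$, and the covering $Y'/I\to Y$ extends.
\end{prop}
\begin{proof}
Let $Z'$ be the normalization of a component of $S'$ above $Z_i$, and $Z'\to B'\to B_i$ the Stein factorization. A general fibre of $Z'\to B'$ is irreducible. Its normalization is a Galois covering of a fibre $F_i\cong\PP^1$, of degree prime to $p$. By (a) it is unramified outside the two points $F_i\cap C_i$ and $F_i\cap C_{i-1}$. So it is a Kummer covering. It has one point above each of these two points, and its two local monodromies are mutually inverse.

Every component of the preimage of $C_i$ or $C_{i-1}$ in $Z'$ dominates $B'$. It follows that $Z'$ contains exactly one curve $C'_i$ above $C_i$ and exactly one curve $C'_{i-1}$ above $C_{i-1}$. By (c) and \eqref{eq:int}, the two monodromies on the fibre are $t(C_i')$ and $t(C'_{i-1})^{-p}$. Therefore
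\begin{equation}\label{eq:mono}
t(C'_i)=t(C'_{i-1})^p .
\end{equation}

By Corollary \ref{cor:triple} there is a point of $S'$ above a triple point. The three components through it contain no curves above the $C_i$ other than the three curves of (d). By (b) they meet no other component. Since $S'$ is connected, they make up all of $S'$.

So there is just one curve $C_i'$ above each $C_i$. It is stable under $\Delta$, and therefore $t_i=t(C'_i)$ is central. By (a), (c) and (d), the $t_i$ generate $I$. By \eqref{eq:mono} and (d),
$$t_1=t_0^p,\qquad t_2=t_0^{p^2},\qquad t_0^{1+p+p^2}=1 .$$
Finally, $\Delta/I$ acts freely on $\cY'/I$, so $\cY'/I$ is \'etale over $\cY_{W'}$. It comes from $\cY$, because both $\cY_{W'}$ and $\cY$ have the fundamental group of $S$.
\end{proof}

\subsection{Determination of the first Betti number}
The two cases combine as follows.

\begin{prop}\label{prop:adm}
Let $\cY$ be a ruled model and $Y'\to Y$ a connected \'etale Galois covering with admissible group $\Delta$.
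\begin{enumerate}
\item There is a subgroup $I\subseteq\Delta$, of order dividing $p^2+p+1$, such that $Y'/I$ has a ruled model.
\item We have $b_1(Y')=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $\Delta_0$ as in section \ref{sec:adm} and put $Y_0=Y'/\Delta_0$. The covering $Y_0\to Y$ is a tower of Galois coverings, each of degree $p$ or of degree prime to $p(p^2+p+1)$. By Propositions \ref{prop:wild} and \ref{prop:tame} and Lemma \ref{lem:etale}, each step extends and again gives a ruled model. So $Y_0$ has a ruled model. Proposition \ref{prop:tame}, applied to $Y'\to Y_0$, gives the group $I\subseteq\Delta_0$ of (1).

For (2) choose a prime $\ell$ not dividing $p(p^2+p+1)$. Let $Y'_n$ be the maximal abelian \'etale covering of $Y'$ of exponent dividing $\ell^n$, and $A_n$ its group. The covering $Y'_n\to Y_0$ is Galois of degree prime to $p$. Let $I_n$ be the central subgroup attached to it by Proposition \ref{prop:tame}.

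Stabilizers map onto stabilizers, so $I_n$ maps onto $I$. Also $I_n\cap A_n=1$, since the orders are coprime. Hence the group of $Y'_n\to Y'/I$ is $A_n\times I_n$. So $A_n$ is a quotient of the abelianized fundamental group of $Y'/I$, which is finite by Proposition \ref{prop:forms}. The orders of the $A_n$ are thus bounded, and $b_1(Y')=0$.
\end{proof}

\begin{thm}\label{thm:betti}
Let $\Gamma$ be a torsion-free lattice of level prime to $p$, and $\Gamma'$ a normal subgroup of finite index such that $\Gamma/\Gamma'$ is admissible. Then
$$H^1(\Gamma',\Q)=0 .$$
In particular, for every prime $\ell$, including $\ell=p$, every open subgroup of the pro-$\ell$ completion of $\Gamma$ has finite abelianization.
\end{thm}
\begin{proof}
Take $\Gamma_1$ as in Proposition \ref{prop:model}. The group $\Gamma_1/(\Gamma_1\cap\Gamma')$ embeds in $\Gamma/\Gamma'$, so it is admissible. Proposition \ref{prop:adm} gives $H^1(\Gamma_1\cap\Gamma',\Q)=0$, and $H^1(\Gamma',\Q)$ injects into this space. The last assertion follows because finite $\ell$-groups are admissible.
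\end{proof}

\section{Roots of the canonical bundle}

\subsection{Functions at a triple point}
Let $\cY$ be a ruled model and $K'/K$ a finite extension, with $W'$, $\pi$, $e$ as before. The completed local ring of $\cY_{W'}$ at a triple point is
$$R=W'[[x_0,x_1,x_2]]/(x_0x_1x_2-\pi^e),$$
where $x_i$ comes from a local equation of $Z_i$ in $\cY$. The next lemma is a standard property of toric singularities.

\begin{lem}\label{lem:ufd}
The ring $R[1/p]$ is factorial. Its unit group is generated by $R^\times$, $\pi$ and the $x_i$.
\end{lem}
\begin{proof}
The ring $R_1=W'[[u_0,u_1,u_2]]/(u_0u_1u_2-\pi)$ is regular local, hence factorial. It is graded by the quotient of $(\Z/e)^3$ by the diagonal. Its part of degree zero is $R$, with $x_i=u_i^e$, and $R_1[1/p]$ is finite \'etale over $R[1/p]$.

Let $\mathfrak q$ be a prime of height one of $R[1/p]$. The ideal $\mathfrak qR_1[1/p]\cap R_1$ is graded and principal. As $R_1$ is local, it has a homogeneous generator. Multiplying by a suitable monomial in the $u_i$ gives an element of $R$ which generates $\mathfrak q$.

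A unit of $R[1/p]$ is the product of a Laurent monomial in the $u_i$ and a unit of $R_1$. The latter is homogeneous. It has degree zero, since elements of other degrees lie in the maximal ideal. So the monomial has degree zero too, and it is a Laurent monomial in $\pi$ and the $x_i$.
\end{proof}

\begin{prop}\label{prop:deg}
Let $\cL$ be a line bundle on a ruled model $\cY$. If its restriction to $Y$ is the $N$-th power of a line bundle, then $N$ divides $\cL\cdot(F_0+F_1+F_2)$.
\end{prop}
\begin{proof}
Let $K'$ be a finite extension over which the root is defined. Then $\cL$ has a rational section $s$ on $\cY_{W'}$ whose divisor on the generic fibre is divisible by $N$. Multiply $s$ by the power of $\pi$ which makes it a generator of $\cL$ at the generic point of $Z_i$, and let $s_i$ be the restriction of the product to $Z_i$.

Outside the double curves $\cY_{W'}$ is regular, so there the divisor of $s_i$ is divisible by $N$. Let $a_i(s)$ and $b_i(s)$ be the orders of $s_i$ along the irreducible curves $C_i$ and $C_{i-1}$. By \eqref{eq:int},
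$$\cL\cdot(F_0+F_1+F_2)\equiv\delta(s):=\sum_i\big(a_i(s)+p\,b_i(s)\big)\pmod N .$$

Trivialize $\cL$ at a triple point, which exists by Corollary \ref{cor:triple}. The same formula then defines a homomorphism $\delta:\mathrm{Frac}(R)^\times\to\Z$. It vanishes on $R^\times$ and on $\pi$. Since $x_i=\pi^e/(x_{i-1}x_{i+1})$, a monomial $x=\prod x_j^{n_j}$ has
$$a_i(x)=n_{i+1}-n_i,\qquad b_i(x)=n_{i-1}-n_i ,$$
so $\delta(x)=0$. By Lemma \ref{lem:ufd}, $\delta$ vanishes on all units of $R[1/p]$, and $s$ is such a unit times an $N$-th power. Hence $N$ divides $\delta(s)$.
\end{proof}

\subsection{The central extension}

\begin{thm}\label{thm:roots}
Let $\Gamma$ and $\Gamma'$ be as in Theorem \ref{thm:betti}. If the canonical bundle of $X(\Gamma')$ is the $N$-th power of a line bundle, then $N$ divides $3(p^3-1)$.
\end{thm}
\begin{proof}
Pull the root back to $Y'=X(\Gamma_1\cap\Gamma')$. By Proposition \ref{prop:adm} there is a group $I$, of order dividing $p^2+p+1$, such that $Y'/I$ has a ruled model $\cY$. Taking the norm along the \'etale map $Y'\to Y'/I$, we see that the $|I|$-th power of the canonical bundle of $Y'/I$ is an $N$-th power.

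The canonical bundle extends to $\det\omega^1$ on $\cY$. By \eqref{eq:int},
$$\det\omega^1\cdot F_i=(K_{Z_i}+C_i+C_{i-1})\cdot F_i=-2+1+p=p-1 .$$
So $N$ divides $3(p-1)|I|$ by Proposition \ref{prop:deg}. This number divides $3(p^3-1)$.
\end{proof}

\begin{cor}
The element $z^{3(p^3-1)}$ lies in the kernel of every homomorphism from $\wt\Gamma$ to an admissible finite group. In particular it maps to $1$ in the pro-$\ell$ completion of $\wt\Gamma$, for every prime $\ell$.
\end{cor}
\begin{proof}
Let $\varphi$ be such a homomorphism and $N$ the order of $\varphi(z)$. The group $\varphi(\wt\Gamma)/\langle\varphi(z)\rangle$ is an admissible quotient $\Gamma/\Gamma'$ of $\Gamma$. On the preimage of $\Gamma'$, the map $\varphi$ takes values in $\langle\varphi(z)\rangle\cong\Z/N$ and sends $z$ to a generator. So the class of the extension vanishes in $H^2(\Gamma',\Z/N)$.

The Chern class of the canonical bundle of $X(\Gamma')$ is therefore divisible by $N$ in $H^2(X(\Gamma'),\Z)$. By the exponential sequence the bundle has an $N$-th root, and Theorem \ref{thm:roots} applies.
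\end{proof}

\begin{rem}
By F. Kato \cite{FKato}, Mumford's fake projective plane is a surface $X(\Gamma)$ with $E=\Q(\sqrt{-7})$, $p=2$ and level prime to $2$. Consider any \'etale Galois covering of it whose group is of odd order, or nilpotent, or solvable of order prime to $7$. This covering has $b_1=0$, and the order of every root of its canonical bundle divides $21$.
\end{rem}

\begin{rem}\label{rem:limit}
Two kinds of covering escape our argument. Proposition \ref{prop:wild} says nothing about non-abelian simple groups of order divisible by $p$. Further, if the group $I$ of Proposition \ref{prop:tame} is non-trivial, then $\cY'$ is not \'etale over $\cY_{W'}$, and we have no control over coverings of $Y'$ of degree $p$. For these coverings both problems of the introduction remain open.
\end{rem}

\end{document}
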